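\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemm}{\sc Lemma}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Wr}{\mathcal W}\newcommand{\Ur}{\mathcal U}
\newcommand{\Vr}{\mathcal V}\newcommand{\Mr}{\mathcal M}
\newcommand{\Er}{\mathcal E}\newcommand{\Sr}{\mathcal S}
\newcommand{\mm}{\mathbf m}\newcommand{\nn}{\mathbf n}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\Av}{\mathrm{Av}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Standard $p$-adic $L$-functions\\
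of finite slope families of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, and let $f$ be a holomorphic Siegel cusp eigenform of
genus $n\ge2$, of weight $t_1\ge\dots\ge t_n\ge n+1$ and of Iwahori level at $p$.
By a theorem of Andreatta, Iovita and Pilloni, $f$ belongs to an
$n$-dimensional $p$-adic family of finite slope.

We attach to this family a standard $p$-adic $L$-function in $n+1$ variables,
with no restriction on the slope. At the non-critical classical points it
interpolates the twisted critical values to the left of the centre, with the
Euler factor of Coates and Perrin-Riou. Its growth in the cyclotomic variable is
$O(\log^h)$, where $h$ is the slope of the Siegel operator at $p$. The case
$h=0$ is due to Z.~Liu and to Liu and Rosso.

The main step is to apply a projector of positive slope to a family of Eisenstein
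series which is given only by its $q$-expansion. We show that it is enough to
bound the classical members of the family, and that these bounds may grow
exponentially with the weight.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Why leave the ordinary case?}

A Siegel cusp eigenform of level prime to $p$ always has $p$-stabilizations of
finite slope, but it need not have an ordinary one. Each stabilization moves in
a family over the $n$-dimensional weight space \cite{AIP}. The conjectures of
\cite{CPR}, \cite{Pa94} predict a $p$-adic standard $L$-function for each
classical member, and one wants a single analytic function for the whole family.

\subsubsection*{Our data: a family of finite slope}

We fix a genus $n\ge2$, an odd prime $p$, a tame level $N\ge3$ prime to $p$, a
Dirichlet character $\phi\bmod N$, a topological generator $\varepsilon$ of
$\Z_p^\times$, and an isomorphism $\C\simeq\C_p$. The variables are a point $x$
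of a family $\Vr$ of cusp eigenforms of finite slope, and a character
$$
\kappa\in X=\mathrm{Hom}_{cont}(\Z_p^\times,\C_p^\times).
$$
We write $\chi y^k$ for the character $y\mapsto\chi(y)y^k$, where $\chi$ has
finite order and $k\in\Z$.

\subsubsection*{Our aim is a $p$-adic $L$-function in $n+1$ variables}

Its value at $(x,\chi y^k)$ should be a normalization of the standard $L$-value
$L(n+1-k,x,\phi\chi)$. The precise result is the Main Theorem of
Section~\ref{main}.

\subsubsection*{What was known}

For a single form of scalar weight, the cyclotomic $p$-adic $L$-function was
constructed by B\"ocherer and Schmidt \cite{BS} in the ordinary case. Courtieu
and Panchishkin \cite{CourPa} treated positive slope in even genus. Rosso
\cite{Ro18} let the scalar weight vary in an ordinary family. Liu \cite{Liu20}
obtained all $n+1$ variables for ordinary families, and Liu and Rosso \cite{LR}
extended this to families which are ordinary for a parabolic subgroup.

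Families of positive slope were treated in genus one, where the standard
$L$-function is the symmetric square \cite{Ro16}. For higher genus the problem is
raised in \cite{Ro18}, which names two missing ingredients: estimates for the
overconvergent norms of derivatives of Eisenstein series, and distribution
relations between them. To our knowledge it has remained open, even for scalar
weights.

Nearly overconvergent forms, and the $p$-adic iteration of Maass--Shimura
operators on them, have been developed geometrically in \cite{Ur}, \cite{Liu19},
\cite{AI}, \cite{GPR} and \cite{GHH}. We do not use that theory.

\section{Generalities on standard $L$-functions}

\subsubsection*{Siegel modular forms}

Let $G=\Sp_{2n}$. In any symplectic group we put
$$
\mm(a)=\mat{a}{0}{0}{{}^ta^{-1}},\qquad \nn(Y)=\mat1Y01,\qquad
\bar\nn(Y)=\mat10Y1 .
$$
The $\mm(a)\nn(Y)$ form the Siegel parabolic $\mathsf P$. Those with $a$ upper
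triangular form a Borel subgroup $B$, with unipotent radical $N_B$. Let $I$ and
$\bar I$ be the Iwahori subgroups of $G(\Z_p)$ attached to $B$ and to its
opposite. All forms have principal level $N$ outside $p$, and the word ``level''
refers to the level at $p$.

A weight $t\in\Z^n$ is \emph{dominant} if $t_1\ge\dots\ge t_n$. We put
$|t|=\sum t_i$. A classical form of weight $t$ is a holomorphic function $F(z,u)$
on $\mathbb H_n\times\GL_n(\C)$ with two properties. It satisfies
$F(z,ub)=t(b)F(z,u)$ for upper triangular $b$, and it is invariant under the
congruence subgroup, acting by $(z,u)\mapsto(\gamma z,{}^t(cz+d)^{-1}u)$. We also
view $F$ as a function on $G(\Q)\backslash G(\A)$, and denote right translation
by $R$. Write
$$
F=\sum_\beta a(F;\beta,u)\,q^\beta,\qquad q(F)=\big(a(F;\beta,1)\big)_\beta,\qquad
\|F\|=\sup_{\beta,\ u\in\GL_n(\mathcal O_{\C_p})}|a(F;\beta,u)|_p .
$$
Here $\beta\ge0$ and $N\beta$ is half-integral, so $\beta$ is $p$-integral. Formal
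$q$-expansions carry the supremum norm $|\cdot|$.

\subsubsection*{The operators at $p$ and the Satake parameters}

For $\delta=\mathrm{diag}(p^{e_1},\dots,p^{e_n})$ with $e_1\ge\dots\ge e_n\ge0$ put
$$
U_\delta=t(\delta)\det(\delta)^{-n-1}\sum_\nu R(\nu\,\mm(\delta)),\qquad
\nu\in N_B(\Z_p)/\mm(\delta)N_B(\Z_p)\mm(\delta)^{-1}.
$$
If $\delta\equiv1\bmod N$, we take rational representatives $\nu\equiv1\bmod N$ and
find
\begin{equation}\label{Uq}
a(U_\delta F;\beta,1)=\sum_\gamma a(F;\delta\,{}^t\gamma\beta\gamma\,\delta,1).
\end{equation}
The sum is over a finite set of integral unipotent matrices which does not depend
on $t$. We use \eqref{Uq} to let $U_\delta$ act, with norm $\le1$, on all formal
$q$-expansions. The \emph{Siegel operator} is $U_0=U_{p\cdot1_n}$. If
$p^v\equiv1\bmod N$, then $a(U_0^vF;\beta,u)=a(F;p^{2v}\beta,u)$.

Let $x$ be a system of eigenvalues of the $U_\delta$ and of the spherical Hecke
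algebra outside $Np$ on cusp forms of weight $t$ and level $I$. Its Satake
parameters $\alpha_i$ at $p$ and its \emph{Siegel slope} $h$ are defined by
\begin{equation}\label{sat}
U_\delta(x)=\prod_{i=1}^n(p^{t_i-i}\alpha_i)^{e_i},\qquad
h=\ord_pU_0(x)=\sum_{i=1}^n(t_i-i+\ord_p\alpha_i).
\end{equation}
With the Satake parameters $\alpha_{\ell,i}$ at $\ell\nmid Np$ and a Dirichlet
character $\psi$, we put
$$
L^{Np}(s,x,\psi)^{-1}=\prod_{\ell\nmid Np}(1-\psi(\ell)\ell^{-s})
\prod_{i=1}^n(1-\psi(\ell)\alpha_{\ell,i}\ell^{-s})
(1-\psi(\ell)\alpha_{\ell,i}^{-1}\ell^{-s}).
$$

\subsubsection*{Critical values and the Euler factor at $p$}

For $\psi=\phi\chi$, the critical points to the left of the centre are
\begin{equation}\label{crit}
s=n+1-k,\qquad n+1\le k\le t_n,\qquad \phi\chi(-1)=(-1)^k.
\end{equation}
The modified Euler factor of \cite{CPR} is
\begin{equation}\label{Ep}
E_p(s,x,\chi)=
\begin{cases}
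\displaystyle\prod_{i=1}^n
\frac{1-\phi(p)^{-1}\alpha_i^{-1}p^{s-1}}{1-\phi(p)\alpha_ip^{-s}}
&\text{if }\chi=1,\\[3mm]
\displaystyle \mathfrak g(\chi)^{-n}\prod_{i=1}^n(\phi(p)\alpha_ip^{-s})^{-m}
&\text{if }\chi\text{ has conductor }p^m>1,
\end{cases}
\end{equation}
where $\mathfrak g(\chi)=\sum_{a\bmod p^m}\chi(a)e^{2\pi ia/p^m}$. The normalized
value is
$$
L^*(x,k,\chi)=Z_\infty(k,t)\,
\big(E_p(s,x,\chi)L^{Np}(s,x,\phi\chi)\big)_{s=n+1-k}.
$$
Here $Z_\infty(k,t)$ is the normalized archimedean zeta integral of
Section~\ref{eval}. It is the integral which occurs in \cite{LR}. By \cite{Liu21}
(the Corollary in the introduction) it is finite and non-zero. Up to a power of
$2$, a fourth root of unity and a constant depending on $n,N,p$, it equals
$$
\dim(\GL_n,t)^{-1}\prod_{j=1}^n\Gamma_\C(n+1-k+t_j-j).
$$

\section{Statement of the problem}

\subsubsection*{To interpolate $L^*(x,k,\chi)$ along a family of positive slope}

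The doubling method expresses $L^*(x,k,\chi)$ through the $x$-component of a
derivative of a Siegel--Eisenstein series. The Fourier coefficients of these
derivatives vary analytically with $t$ and $\chi y^k$. In the ordinary case this
suffices, since Hida's projector is continuous for the $q$-expansion norm.

A projector of positive slope is not continuous for this norm. Moreover, the order
of the derivative is unbounded in the family, and the holomorphic projection has
poles along infinitely many hyperplanes of the weight space.

\subsubsection*{The construction has four parts:}

\noindent$\bullet$ \emph{Denominators.} In weight $t$ the holomorphic projection
has denominators at most $p^{C|t|}$. Finitely many of its terms, which are
analytic in $t$, give a good approximation to it after $U_\delta$ has been iterated.

\noindent$\bullet$ \emph{Congruences.} The projected series satisfy congruences in
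the cyclotomic variable, with the same bound $p^{C|t|}$.

\noindent$\bullet$ \emph{The projector.} Such exponential bounds at the classical
weights imply, by a Schwarz lemma, that the projection of finite slope is analytic
in the weight. This is the main point. It is a $p$-adic relative of the arguments
of Hartogs and Bernstein on separate analyticity.

\noindent$\bullet$ \emph{Evaluation.} The values of the resulting distribution are
computed by the doubling integral.

\section{Families of Siegel modular forms}\label{fam}

Let $\Wr$ be the space of characters $\tau=(\tau_1,\dots,\tau_n)$ of
$(\Z_p^\times)^n$, over $\C_p$. On each component we use the coordinates
$w_i=\tau_i(1+p)-1$. Put
$$
\Wr^\circ=\{|w_i|\le p^{-1}\}\ \subset\ \Wr'=\{|w_i|\le p^{-1/2}\}.
$$
Then $\Z^n\subset\Wr^\circ$, and $t_i$ extends to the analytic function
$\log\tau_i(1+p)/\log(1+p)$.

We use the module $M$ of overconvergent, locally analytic cusp forms over $\Wr'$
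of \cite[\S\S5, 6, 8]{AIP}, with fixed radii, on one geometric component of the
Siegel variety. It has the following properties.

\medskip\noindent
{\bf(M1)} $M$ is a direct summand of an orthonormalizable Banach
$\mathcal O(\Wr')$-module. The Hecke operators act on it, and $U_\delta$ is
completely continuous if $e_1>\dots>e_n>0$.

\medskip\noindent
{\bf(M2)} The elements of $M$ are analytic functions on $\mathcal T\times\Wr'$,
with the supremum norm. Here $\mathcal T$ is a quasi-compact rigid space which maps
to the torus bundle over the flag bundle of the compactified Siegel variety of
level $I$. Evaluation at $\tau$ identifies $M/\mathfrak m_\tau M$ with the Banach
space $M_\tau$ of forms of weight $\tau$.

\medskip\noindent
{\bf(M3)} Call a classical form \emph{$p$-cuspidal} if the Fourier expansions of its
translates by $G(\A_f^p)\times\mathsf P(\Z_p)$ are supported on $\beta>0$. These
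are the expansions at the cusps of the multiplicative locus. A $p$-cuspidal form
of weight $t$ and level $I$ restricts to an element of $M_t$, compatibly with the
Hecke operators. The map $q$ extends continuously to $M$, and it is injective on
each $M_\tau$. This is the $q$-expansion principle, which rests on the
irreducibility of the Igusa tower \cite[V.7]{FC}.

\subsubsection*{The family through a point}

Let $x_0$ be a system of eigenvalues of finite slope whose weight lies in $\Z^n$.
Take a completely continuous $U=U_\delta$ and put $\sigma=\ord_pU(x_0)$. Let
$\Ur\subset\Wr^\circ$ be a small closed polydisc around the weight of $x_0$, and
put $A=\mathcal O(\Ur)$. By Riesz theory (\cite{Se}, \cite{Col}, \cite{Buz}), the
Fredholm series of $U$ factors over $A$ as
\begin{equation}\label{fred}
P(T)=\det(1-TU)=\sum_{i\ge0}c_iT^i=P_1(T)P_2(T).
\end{equation}
Here $P_1$ is a polynomial with unit leading coefficient, prime to $P_2$, which
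accounts for the slopes $\le\sigma$. There is a corresponding projector
$\pi^\sigma$ of $M\widehat\otimes A$ onto a finite projective $A$-module
$M^\sigma$.

If $\Ur$ is small enough, an idempotent of the Hecke algebra cuts out a direct
summand $\Mr$ of $M^\sigma$ whose fibre at the weight of $x_0$ is the generalized
eigenspace of $x_0$. Let $\pi_\Mr$ be the projector onto $\Mr$. The \emph{family}
$\Vr$ is the spectrum of the Hecke algebra of $\Mr$. It is finite over $\Ur$, and
its germ at $x_0$ does not depend on $U$. After shrinking $\Ur$, the Siegel slope
is constant on $\Vr$.

For $x\in\Vr$ of weight $t$, let $\Mr(x)$ be the fibre of $\Mr$ at $x$, and let
$F\mapsto[F]_x$ be the natural map $M_t\to\Mr(x)$. We call $x$ \emph{non-critical}
if $t$ is dominant and the generalized eigenspace of $x$ in $M_t$ consists of
classical cusp forms. By \cite[Theorem~1.1]{AIP} this holds as soon as $t_n$ and
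the differences $t_i-t_{i+1}$ exceed a bound depending on $\Vr$. Hence the
non-critical points are Zariski dense.

\section{Siegel--Eisenstein series and differential operators}

\subsubsection*{The Eisenstein series of genus $2n$}

We take the series of \cite{BS}, \cite{Liu20}, \cite{LR}. Let
$\iota:G\times G\to\Sp_{4n}$ be the block embedding. We write symmetric matrices
of size $2n$ as
$$
\beta=\mat{\beta_1}{r/2}{{}^tr/2}{\beta_4}=(\beta_1,r,\beta_4).
$$
Let $\det_j(r)$ be the upper left minor of size $j$. Let
$\mathcal C\subset\GL_n(\Z_p)$ be the set where all the $\det_j$ are units, and put
$$
\Sigma=\{\beta\in\Sym_{2n}(\Z_p):\ \beta_1\equiv0\bmod p,\ r\in\mathcal C\}.
$$
Note that $\det\beta$ is a $p$-adic unit on $\Sigma$.

Let $k\ge n+1$, and let $\psi=\phi\chi$ satisfy $\psi(-1)=(-1)^k$. Let $\xi$ be the
id\`ele class character with $\xi_\ell(\ell)=\psi(\ell)$ for $\ell\nmid Np$. Then
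$\xi_p(p)=\phi(p)$, and $\xi_p=\chi^{-1}$ on $\Z_p^\times$. We consider sections
with
$$
f_s(\mm(a)\nn(Y)g)=\xi(\det a)|\det a|^{s+n}f_s(g).
$$
A Schwartz function $\alpha$ on $\Sym_{2n}(\Q_\ell)$ defines a section supported on
the big cell:
$$
f^\alpha\mat**CD=\xi_\ell(\det C)^{-1}|\det C|_\ell^{-s-n}\alpha(C^{-1}D).
$$
Its local Fourier coefficient is
$\widehat\alpha(\beta)=\int\alpha(Y)\mathbf e_\ell(-\tr\,\beta Y)\,dY$, where
$\mathbf e$ is the standard character of $\A/\Q$. We choose:

\smallskip
\noindent$\bullet$ at $\ell\nmid Np$, the spherical section;

\noindent$\bullet$ at $\ell\mid N$, the section $f^\alpha$, where $\alpha$ is the
indicator function of $Y_0+N\,\Sym_{2n}(\Z_\ell)$ and $Y_0=\mat0{1_n}{1_n}0$;

\noindent$\bullet$ at $p$, the section $f^\alpha$, where
$\widehat\alpha(\beta)=\mathbf 1_\Sigma(\beta)\chi^{-1}(\det r)$;

\noindent$\bullet$ at $\infty$, the section
$f_\infty=\det(Ci+D)^{-k}|\det(Ci+D)|^{k-s-n}$.

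\smallskip
Multiply the Eisenstein series by
$L^{Np}(s+n,\psi)\prod_{j=1}^nL^{Np}(2s+2n-2j,\psi^2)$. By Shimura's formulas
(\cite{Shi97}; in this form \cite[\S2]{LR}), the product is regular at
$s=n+1-k$, and its value there is holomorphic of weight $k$. After division by a
constant $\Gamma(n,k)\ne0$ it becomes a form $E_{k,\chi}$ with Fourier
coefficients
$$
a_{k,\chi}(\beta)=c_N(\beta)\,\chi^{-1}(\det r)\,L^{Np}(n+1-k,\lambda_\beta\psi)
\prod_{\ell\nmid Np}g_{\beta,\ell}(\psi(\ell)\ell^{k-2n-1})
$$
for positive definite $\beta\in\Sigma$, and $a_{k,\chi}(\beta)=0$ otherwise. Here
$c_N(\beta)=\prod_{\ell\mid N}\widehat\alpha_\ell(\beta)$ is $p$-integral, and
$\lambda_\beta$ is the quadratic character attached to $(-1)^n\det2\beta$. The
$g_{\beta,\ell}$ are polynomials over $\Z$, almost all equal to $1$. If
$\psi(-1)\ne(-1)^k$ we put $E_{k,\chi}=0$. The formula remains true in that case,
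because the Dirichlet $L$-value vanishes.

The conductor of $\lambda_\beta\phi$ is prime to $p$. So the Kubota--Leopoldt
measure, regularized by $\varepsilon$, gives a measure $\nu_\beta$ on $\Z_p^\times$
of norm $\le1$ such that
\begin{equation}\label{nu}
\int\chi(y)y^k\,d\nu_\beta
=(1-\chi(\varepsilon)\varepsilon^{k-n})\det(r)^{-k}a_{k,\chi}(\beta)
\qquad(k\ge n+1).
\end{equation}
Indeed, the remaining factors are integral combinations of values of
$\kappa=\chi y^k$. We put $\nu_\beta=0$ unless $\beta>0$ and $\beta\in\Sigma$.

\subsubsection*{Maass--Shimura operators}

The lowest weight module of $\Sp_{4n}(\mathbb R)$ of scalar weight $k$ is the
polynomial ring $\C[\beta]$. The raising operators are the multiplications by the
$\beta_{ij}$, and the lowering operators are
$$
L_{ij}=k\,\partial_{ij}+\sum_{i',j'=1}^{2n}\beta_{i'j'}\partial_{ii'}\partial_{jj'},
\qquad\partial_{ij}=\frac{1+\delta_{ij}}2\,\frac\partial{\partial\beta_{ij}}.
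$$
(Put $\beta=\mathsf x\,{}^t\mathsf x$ with $\mathsf x$ of size $2n\times2k$. Then
the $4L_{ij}$ are the mixed Laplacians of \cite{KV}.) A polynomial $\mathcal P$,
viewed as a product of raising operators, sends $E_{k,\chi}$ to a nearly
holomorphic form $\mathcal P\cdot E_{k,\chi}$. Its term of degree zero in
$\mathrm{Im}(z)^{-1}$ is
\begin{equation}\label{const}
\det(u)^k\sum_\beta\mathcal P({}^tu\beta u)\,a_{k,\chi}(\beta)q^\beta;
\end{equation}
see \cite{ShiAr}, \cite{Ibu}, \cite[\S2]{Liu20}.

Let $\mathfrak g$ be the Lie algebra of the first copy of $G$. It is generated by
the $\beta_{ij}$ and $L_{ij}$ with $i,j\le n$. From now on the \emph{degree} of a
function of $\beta$ means its degree in $\beta_1$. For dominant $t$ with
$t_n\ge k$ put
$$
t(r)=\prod_{j=1}^n\Big(\frac{\det_jr}{\det_{j-1}r}\Big)^{t_j},\qquad
Q=Q_{k,t}=\det(r)^{-k}\,t(r).
$$
For $r\in\mathcal C$ and $\tau\in\Wr$ we define $\tau(r)$ in the same way.

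The polynomial $Q$ is a highest vector of weight $t$ for
$\mathfrak{gl}_n\subset\mathfrak g$. The module $\C[\beta]$ is unitary \cite{KV}, so
under $\mathfrak g$ it is a direct sum of irreducible lowest weight modules. Write
\begin{equation}\label{dec}
Q=\sum_\lambda Q_\lambda,
\end{equation}
where $Q_\lambda$ lies in the sum of the modules with lowest $K$-type $t-\lambda$.
If $Q_\lambda\ne0$, then $\lambda$ is a weight of some $\Sym^j(\Sym^2\C^n)$. Thus
$\lambda\in\N^n$, $|\lambda|=2j$, and $Q_\lambda$ has only terms of degree $\ge j$.
Also $t-\lambda$ is dominant and $t_n-\lambda_n\ge k$.

The component $Q_0$ is the \emph{holomorphic projection} of $Q$. It is killed by
the $L_{ij}$ with $i,j\le n$. We put
$$
H_{k,t}=\det(r)^kQ_0,\qquad
d_\lambda(t)=\frac14\sum_{i=1}^n\lambda_i\big(2(t_i-i)-\lambda_i\big),\qquad
\Delta_J=\prod_{\substack{\lambda\in\N^n,\ |\lambda|\text{ even}\\0<|\lambda|<2J}}d_\lambda .
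$$
The function $\Delta_J$ is analytic on $\Wr$, and $\Delta_1=1$. For dominant $t$
with $t_n-n\ge J$ we have $\Delta_J(t)\ne0$.

\section{Statement of the Main Result}\label{main}

Let $\varsigma=\mat0{1_n}{1_n}0$ and $g^\natural=\varsigma g\varsigma$. If $f$ is a
cusp form of weight $t$ and level $\bar I$, then
$f^\natural(g)=\overline{f(g^\natural)}$ is a cusp form of weight $t$ and level
$I$. Let $\Av_K$ denote the average over a compact group $K$. For a Fourier index
$S>0$ and a non-critical point $x$ of weight $t$, define
$$
\Theta_S(x)=\sum_f\frac{a(f^\natural;S,1)}{\langle f,f\rangle}\,[\Av_If]_x\ \in\ \Mr(x).
$$
Here $f$ runs over an orthogonal basis of the cusp forms of weight $t$ and level
$\bar I$. This vector does not depend on $k$ or $\chi$. It plays the role of the
inverse of a period.

\subsubsection*{Main Theorem (the standard $p$-adic $L$-function of a family)}

{\it Let $x_0$ be a system of eigenvalues of finite slope with weight in $\Z^n$.
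Let $h$ be its Siegel slope, and put $J=[h/2]+1$. Let $(\Vr,\Mr)$ be a sufficiently
small family through $x_0$. For every $S>0$ there is a locally analytic
distribution $\mu_S$ on $\Z_p^\times$, with values in $\Mr$, which has the
following properties.

\medskip\noindent
{\rm1) Growth.} $\mu_S$ has order $h$. Thus its Mellin transform is analytic on $X$,
of type $O(\log^h)$.

\medskip\noindent
{\rm2) Interpolation.} For every non-critical $x\in\Vr$, of weight $t$, and every
pair $(k,\chi)$ as in \eqref{crit},
$$
\Big(\int\chi(y)y^k\,d\mu_S\Big)(x)
=\Delta_J(t)\,(1-\chi(\varepsilon)\varepsilon^{k-n})\,L^*(x,k,\chi)\,\Theta_S(x).
$$
For each such $x$ there is an $S$ with $\Theta_S(x)\ne0$.

\medskip\noindent
{\rm3) The scalar function.} Suppose that $x_0$ is a non-critical smooth point of
$\Vr$, and that its weight $t$ satisfies $h<2(t_n-n)$. Then, after shrinking
$\Vr$, there are a meromorphic function $L_p$ on $\Vr\times X$ and constants
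$\Omega_x$, with $\Omega_{x_0}\ne0$, such that
$$
L_p(x,\chi y^k)=\Omega_x\,L^*(x,k,\chi)
$$
for all $x,k,\chi$ as in {\rm2)}. The function
$(1-\kappa(\varepsilon)\varepsilon^{-n})L_p(x,\kappa)$ is analytic, and of type
$O(\log^h)$ in $\kappa$.}

\medskip\noindent{\sc Remarks.}
(a) Suppose that the $\alpha_i$ are the $n$ Satake parameters of least valuation.
By \eqref{sat}, $h$ is then the distance between the Newton and Hodge polygons at
the abscissa $n$. This is the order of growth expected from \cite{Pa94}.

(b) If $h\ge t_n-n$, there are too few critical values for the theorem of
Amice--V\'elu and Vi\v sik to determine a distribution of order $h$ for the single
form $x_0$. The family provides one.

(c) We make no assertion about the values at critical points $x$, or at weights
with a non-trivial character of finite order. If $h\ge2(t_n-n)$, the factor
$\Delta_J(t)$ vanishes, and 2) gives no information on $L^*$ at that weight.

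\subsubsection*{Outline of the proof}

Section~\ref{dist} defines distributions with values in modular forms. In
Section~\ref{thms} we state Theorems A--D about them and deduce the Main Theorem.
Theorems A, B and D are proved in Section~\ref{proofs}, and Theorem~C in
Section~\ref{criterion}.

\section{Distributions and admissible measures}\label{dist}

Let $V$ be a $p$-adic Banach space and let $d>h-1$ be a non-negative integer. Let
$\mu$ be a linear map from the locally polynomial functions of degree $\le d$ on
$\Z_p^\times$ to $V$. Suppose that, uniformly in $y_0$ and $v$,
\begin{equation}\label{adm}
\Big|\int_{y_0+p^v\Z_p}(y-y_0)^i\,d\mu\Big|\ll p^{v(h-i)}\qquad(0\le i\le d).
\end{equation}
Then $\mu$ extends uniquely to a locally analytic distribution of order $h$
(\cite{AV}, \cite{V}; see \cite[\S II.3]{Colm}). It suffices to check \eqref{adm}
for $v$ divisible by a fixed integer. \emph{Below we always take $v\ge1$ with
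$p^v\equiv1\bmod N$.}

\subsubsection*{Modular distributions}

Fix $S$, and write $\beta=(\beta_1,r,S)$. For a locally constant function $\varphi$
on $\Z_p^\times$ and $n+1\le k\le t_n$, put
\begin{equation}\label{Ekt}
\Er_{k,t}(\varphi)=\sum_{\beta_1}\sum_r
H_{k,t}({}^tu\beta_1u,{}^tur,S)\Big(\int\varphi(y)y^k\,d\nu_\beta\Big)q^{\beta_1}.
\end{equation}
The inner sum is finite, since $\beta>0$.

The function $(Q_0\cdot E_{k,\chi})\circ\iota$ is holomorphic in the first
variable. In the second variable take the term of degree zero in
$\mathrm{Im}(z)^{-1}$, and then the coefficient at $(S,1)$. By \eqref{nu} and
\eqref{const}, the result multiplied by $1-\chi(\varepsilon)\varepsilon^{k-n}$ is
$\Er_{k,t}(\chi)$. Hence every $\Er_{k,t}(\varphi)$ is a classical form of
weight~$t$.

Given $k\ge n+1$, $i\ge0$, $y_0$ and $v$, and a sequence of distributions
$\Psi_\bullet$, we write
$$
\nabla\Psi_\bullet=p^{-vi}\,U_0^v\sum_{l=0}^i\binom il(-y_0)^{i-l}\,
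\Psi_{k+l}(\mathbf 1_{y_0+p^v\Z_p}).
$$
We follow Panchishkin's method (\cite{Pa03}, \cite{Pa06}) of deducing \eqref{adm}
from a level condition and a divisibility condition on these sums.

\section{Theorems A--D}\label{thms}

\subsubsection*{Theorem A (denominators of the holomorphic projection)}

{\it
{\rm(a)} There is a constant $C_1=C_1(n,p)\ge0$ such that all coefficients of
$H_{k,t}$ have absolute value at most $p^{C_1|t|}$.

{\rm(b)} For each $J\ge1$ there is an element
$R_J\in\Z[\frac12][t,k,\beta,\det_1(r)^{-1},\dots,\det_n(r)^{-1}]$ such that
$t(r)R_J-\Delta_J(t)H_{k,t}$ has only terms of degree $\ge J$, whenever $t$ is
dominant and $n+1\le k\le t_n$. For $J'\ge J$, the element
$\Delta_JR_{J'}-\Delta_{J'}R_J$ has only terms of degree $\ge J$.

{\rm(c)} The part of degree $j$ of $R_J$ is a polynomial in $k$ of degree at most
$2j$. For fixed $t$ the same is true of $H_{k,t}$.}

\medskip
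Using $R_J$, we define formal $q$-expansions with coefficients in
$\mathcal O(\Wr')$:
\begin{equation}\label{EJ}
\Er^J_k(\varphi)=\sum_{\beta_1}\sum_r\tau(r)\,R_J(\tau,k,\beta)
\Big(\int\varphi(y)y^k\,d\nu_\beta\Big)q^{\beta_1}.
\end{equation}
In Theorems B and C we fix $U=U_\delta$ with $e_1>\dots>e_n>0$ and
$\delta\equiv1\bmod N$, and we put $b=2e_n$.

\subsubsection*{Theorem B (level and congruences)}

{\it Put $k_0=k+i$ and $F^J=\nabla\Er^J_\bullet$. For dominant $t$ with
$t_n\ge k_0$ put $F_t=\nabla\Er_{\bullet,t}$. Then $F_t$ is $p$-cuspidal of level
$I$. For all $m\ge0$ and $J'\ge J\ge1$ we have
\begin{align}
\|F_t\|&\le p^{C_1|t|},\label{B1}\\
\big|U^m\big(F^J(t)-\Delta_J(t)\,q(F_t)\big)\big|&\le p^{C_1|t|-bJm},\label{B2}\\
|F^J|_{\Wr'}\le C(J),\qquad
\big|U^m(\Delta_JF^{J'}-\Delta_{J'}F^J)\big|_{\Wr'}&\le C(J')\,p^{-bJm}.\label{B3}
\end{align}
The constants $C(J)$ do not depend on $y_0$ or $v$.}

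\subsubsection*{Theorem C (criterion for the existence of the projection)}

{\it Let $\Ur$, $\sigma$, $M^\sigma$ be as in Section~\ref{fam}, and let
$k_0\ge n+1$. Suppose given a $p$-cuspidal form $F_t$ of weight $t$ and level $I$
for each dominant $t$ with $t_n\ge k_0$. Suppose also given formal $q$-expansions
$F^1,F^2,\dots$ over $\mathcal O(\Wr')$ such that \eqref{B1}--\eqref{B3} hold. If
$\sigma<bJ$, then there is a unique $\Phi\in M^\sigma$ with
$$
\Phi(t)=\Delta_J(t)\,\pi^\sigma F_t\qquad
\text{for all dominant }t\in\Ur\text{ with }t_n\ge k_0.
$$
The norm of $\Phi$ is bounded in terms of $U$, $\Ur$, $\sigma$, $J$, $k_0$ and the
constants in \eqref{B1}--\eqref{B3}.}

\subsubsection*{Theorem D (the classical values)}

{\it Let $x$ be non-critical of weight $t$, let $(k,\chi)$ satisfy \eqref{crit},
and let $\chi$ be defined modulo $p^v$. Then}
$$
U_0(x)^{-v}\,[U_0^v\Er_{k,t}(\chi)]_x
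=(1-\chi(\varepsilon)\varepsilon^{k-n})\,L^*(x,k,\chi)\,\Theta_S(x).
$$

\subsubsection*{Proof of the Main Theorem}

Keep the differences $e_i-e_{i+1}$ fixed and let $e_n$ grow. Then
$\sigma=\ord_pU(x_0)=e_nh+O(1)$. Since $h<2J$, we may choose $\delta$ with
$\sigma<bJ$. Take $\Ur$ and $\Mr$ as in Section~\ref{fam}.

Apply Theorems B and C with $i=0$, project to $\Mr$, and multiply by $U_0^{-v}$.
For $k\ge n+1$ and $\varphi$ defined modulo $p^v$, we obtain
$\Phi_k(\varphi)\in\Mr$ with
\begin{equation}\label{Phik}
\Phi_k(\varphi)(t)=\Delta_J(t)\,U_0^{-v}\pi_\Mr U_0^v\,\Er_{k,t}(\varphi)
\qquad(t\in\Ur\text{ dominant},\ t_n\ge k).
\end{equation}
These weights are Zariski dense in $\Ur$, and $\Mr$ is projective over $A$. Hence
$\Phi_k(\varphi)$ does not depend on $v$, and $\Phi_k$ is a distribution. Define
$\mu$ on locally polynomial functions by
$$
\int\varphi(y)y^l\,d\mu=\Phi_{n+1+l}(\varphi)\qquad(l\ge0).
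$$

Now apply Theorems B and C with $k=n+1$ and any $i$. The projection to $\Mr$ of
the resulting element is
$$
\nabla\Phi_\bullet=p^{-vi}U_0^v\int_{y_0+p^v\Z_p}(y-y_0)^i\,d\mu,
$$
because both agree at a dense set of weights. So these elements are bounded
independently of $y_0$ and $v$.

At every weight, all eigenvalues of $U_0$ on $\Mr$ have valuation $h$. Hence the
characteristic polynomial of $p^hU_0^{-1}$ has coefficients of norm $\le1$, and
the Cayley--Hamilton theorem gives $|U_0^{-v}|\ll p^{vh}$. Therefore \eqref{adm}
holds for every $d$. By uniqueness, the extensions of order $h$ obtained from the
various $d>h-1$ coincide. Put $\mu_S=y^{-n-1}\mu$. This proves 1). The formula in
2) follows from \eqref{Phik} and Theorem~D.

Up to translation by the long Weyl element $w_0$ and a scalar, $\Av_I$ on forms of
level $\bar I$ is the Iwahori--Hecke operator of $w_0$, which is invertible. Since
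$x$ is non-critical, the vectors $[\Av_If]_x$ therefore span $\Mr(x)\ne0$. The
expansions $q(f^\natural)$ are linearly independent by (M3). Hence
$\Theta_S(x)\ne0$ for some $S$.

In case 3) we have $J\le t_n-n$, so we may assume that $\Delta_J$ is invertible on
$\Ur$. The module $\Mr$ is projective over the regular ring $A$. It is therefore a
maximal Cohen--Macaulay module on $\Vr$, and so it is free near the smooth point
$x_0$. Choose $S$ and an $\mathcal O(\Vr)$-linear form $\ell$ on $\Mr$ with
$\ell(\Theta_S(x_0))\ne0$. Then
$$
L_p(\cdot,\kappa)=\frac{\ell\big(\int\kappa\,d\mu_S\big)}
{\Delta_J\cdot(1-\kappa(\varepsilon)\varepsilon^{-n})},\qquad
\Omega_x=\ell(\Theta_S(x))
$$
have the required properties.\qed

\section{Proofs of Theorems A, B and D}\label{proofs}

\subsection{The holomorphic projection: proof of Theorem A}

(a) Put $l_i=t_i-i$. For $\lambda$ occurring in \eqref{dec} put $l'=l-\lambda$.
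Then $l'_1>\dots>l'_n\ge1$, and $l'$ is the infinitesimal character of
$Q_\lambda$. By Harish-Chandra's isomorphism, there are central elements
$Z_1,\dots,Z_n$ of the enveloping algebra of $\mathfrak g$ over $\Q$ which act on
$Q_\lambda$ by the elementary symmetric functions of $l_1'^2,\dots,l_n'^2$. They
act on $\Q[\beta]$ as fixed differential operators with coefficients in
$\Q[k,\beta]$. So for the Gauss norm they have norm at most $p^c$, with $c\ge0$
independent of the integer $k$.

We use the vanishing property of factorial Schur polynomials (cf.~\cite{OO}). Put
$$
(y|m)=\prod_{j=0}^{m-1}(y^2-j^2),\qquad
\mathsf s(y_1,\dots,y_n)=\frac{\det\big((y_i|l_j)\big)_{i,j}}{\prod_{i<j}(y_i^2-y_j^2)}.
$$
This is a polynomial over $\Z$, of degree at most $|t|$, in the elementary
symmetric functions of the $y_i^2$. The corresponding polynomial $\mathsf s(Z)$ in
the $Z_i$ has norm at most $p^{c|t|}$.

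If $\lambda_m>0$, then $l'_i<l_j$ for $i\ge m\ge j$. The matrix $((l'_i|l_j))$ thus
has a zero block of size $(n-m+1)\times m$, and $\mathsf s(l')=0$. For $l'=l$ the
matrix is triangular with diagonal entries $(2l_i)!/2$. So $\mathsf s(l)$ is a
non-zero integer dividing $\prod(2l_i)!$, and $\ord_p\mathsf s(l)\le|t|$. Therefore
$Q_0=\mathsf s(Z)Q/\mathsf s(l)$ has Gauss norm at most $p^{(c+1)|t|}$.

\medskip
(b) Let $D=\sum_{i,j\le n}\beta_{ij}L_{ij}$. Up to a scalar, this is the
non-compact part of the Casimir element of $\mathfrak g$, and it kills lowest
$K$-types. Hence it acts on $Q_\lambda$ by a fixed multiple of
$\sum(l_i^2-l_i'^2)=4d_\lambda(t)$. The identity $D\beta_{11}=k\beta_{11}$
determines the multiple, and we get
$$
DQ_\lambda=d_\lambda(t)Q_\lambda .
$$
Put $\widetilde D=\det(r)^kD\det(r)^{-k}$ and
$$
R_J=t(r)^{-1}\Big(\prod_\lambda(d_\lambda(t)-\widetilde D)\Big)t(r),
$$
with $\lambda$ as in the definition of $\Delta_J$. By the Leibniz rule, $R_J$ lies in
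the stated ring. The operator $\prod(d_\lambda(t)-D)$ multiplies $Q_0$ by
$\Delta_J(t)$, and it kills the $Q_\lambda$ with $0<|\lambda|<2J$. The other
$Q_\lambda$ have only terms of degree $\ge J$. This proves the first assertion. The
second follows from the first for all dominant $t$ and $n+1\le k\le t_n$, and hence
identically in $(t,k)$.

\medskip
(c) The terms of $D$ with $i',j'>n$ raise the degree by one. They have order two
in $r$, so after conjugation by $\det(r)^k$ they are quadratic in $k$.

All other terms preserve the degree, and after conjugation their sum does not
depend on $k$. Indeed, the first order term is $k\,\mathsf E$, where
$\mathsf E=\sum_{i,j\le n}\beta_{ij}\partial_{ij}$. The terms with $i',j'\le n$
commute with $\det r$. The mixed terms add up to
$$
2\sum_{i,j,i'\le n<j'}\beta_{ij}\beta_{i'j'}\partial_{ii'}\partial_{jj'}.
$$
Since $\sum_{j'>n}\beta_{i'j'}\partial_{jj'}\log\det r=\delta_{i'j}/2$, conjugation
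adds $-k\,\mathsf E$ to them. This cancels the first order term.

Consequently (c) holds for every polynomial in $\widetilde D$, with coefficients
independent of $k$, applied to $t(r)$. This covers $R_J$. It also covers
$$
H_{k,t}=\Big(\prod_\lambda\big(1-\widetilde D/d_\lambda(t)\big)\Big)t(r).
$$
Here $\lambda$ runs over the non-zero vectors with $0\le\lambda_i\le t_i-n-1$. This
set does not depend on $k$, it contains all $\lambda\ne0$ of \eqref{dec}, and
$d_\lambda(t)>0$ on it.\qed

\subsection{The level and the congruences: proof of Theorem B}

\emph{The level.} Let $\chi$ be defined modulo $p^v$. At $p$, the function
$\widehat\alpha$ is supported on $\Sym_{2n}(\Z_p)$ and is periodic modulo $p^v$. So
$f^\alpha$ is a linear combination of sections $R(\nn(Y))f^{\alpha_0}$ with
$Y\in p^{-v}\Sym_{2n}(\Z_p)$, where $\alpha_0$ is the indicator function of
$\Sym_{2n}(\Z_p)$.

The section $f^{\alpha_0}$ is fixed by all integral matrices congruent to
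$\mat1*01$ modulo $p^v$. If $Y'\equiv0\bmod p^{2v}$, then
$\nn(Y)^{-1}\bar\nn(Y')\nn(Y)$ is such a matrix. Thus $f^\alpha$ is fixed by
$\bar\nn(p^{2v}\Sym_{2n}(\Z_p))$ and by $\nn(\Sym_{2n}(\Z_p))$.

For $a\in\GL_n(\Z_p)$, translation by $\iota(\mm(a),1)$ replaces $\widehat\alpha$ by
\begin{equation}\label{levi}
\chi(\det a)\,\widehat\alpha({}^ta\beta_1a,{}^tar,\beta_4).
\end{equation}
This equals $\widehat\alpha$ if $a$ is upper triangular modulo $p$. It follows that
$R(\mm(p^v))\Er_{k,t}(\chi)$ is fixed by the elements of $I$ whose upper right
block is divisible by $p^{2v}$. Its trace to $I$ is a non-zero multiple of
$U_0^v\Er_{k,t}(\chi)$, which therefore has level $I$.

The function \eqref{levi} is always supported on non-degenerate $\beta$. So all
translates of $E_{k,\chi}$ by $\iota(G(\A_f^p)\times\mathsf P(\Z_p),1)$ have
expansions supported on $\beta>0$, and then $\beta_1>0$. Hence $\Er_{k,t}(\chi)$ is
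$p$-cuspidal. The operator $U_0$ is given by elements of $\mathsf P(\Q_p)$, so it
preserves this property.

\medskip
\emph{The congruences.} Let $\rho$ be a polynomial of degree at most $2j$ with
values in a Banach space. Write $\rho(k+l)=\sum_{e\le\min(i,2j)}\binom le\rho_e$ for
$0\le l\le i$. Then $|\rho_e|\le\max_{l\le i}|\rho(k+l)|$. We have
$$
\sum_l\binom il\binom le(-y_0)^{i-l}y^l=\binom iey^e(y-y_0)^{i-e},
$$
and $\nu_\beta$ has norm $\le1$. Therefore
\begin{equation}\label{key}
\Big|p^{-vi}\sum_{l=0}^i\binom il(-y_0)^{i-l}\rho(k+l)
\int_{y_0+p^v\Z_p}y^{k+l}\,d\nu_\beta\Big|
\le p^{2vj}\max_{l\le i}|\rho(k+l)|.
\end{equation}

By \eqref{Uq}, after $U^mU_0^v$ has been applied to \eqref{Ekt} or \eqref{EJ}, only
indices $\beta_1\equiv0\bmod p^{2v+bm}$ occur. On these, a term of degree $j$ gains
the factor $p^{-(2v+bm)j}$. By Theorem~A(c) we may apply \eqref{key} to the part of
degree $j$. Its contribution is then at most $p^{-bmj}$ times the largest of its
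coefficients. (Recall that the $\det_jr$ are units on $\Sigma$.)

Applied to $H_{\bullet,t}$, with $m=0$ and $u\in\GL_n(\mathcal O_{\C_p})$, this gives
\eqref{B1} by Theorem~A(a). Applied to $t(r)R_J-\Delta_J(t)H_{\bullet,t}$, in which
$j\ge J$, it gives \eqref{B2}. Applied to $\tau(r)R_J$ and to
$\tau(r)(\Delta_JR_{J'}-\Delta_{J'}R_J)$, it gives \eqref{B3}, because the $t_i$ are
bounded on $\Wr'$.\qed

\subsection{Evaluation of the integrals: proof of Theorem D}\label{eval}

Let $\Sr$ be the space of cusp forms of weight $t$, of any level at $p$, with the
same spherical eigenvalues as $x$. It is an admissible unitary representation of
$G(\Q_p)$. The orthogonal projection onto $\Sr$ commutes with all Hecke operators.
Since $x$ is non-critical, it does not change $[F]_x$ for a $p$-cuspidal $F$ of
level $I$. So we may replace $\Er_{k,t}(\chi)$ by its projection.

Let $\Lambda$ be a linear form on $\Mr(x)$, viewed as a form on $\Sr^I$. The space
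$\Sr^I$ maps isomorphically onto the unramified part of the Jacquet module of $\Sr$
along $B$ \cite[\S2]{Cas}. By \eqref{sat}, $\Lambda$ therefore extends to a form on
$\Sr$ with
\begin{equation}\label{Lam}
\Lambda\big(R(\nu\,\mm(d))f\big)
=\prod_{i=1}^n|d_i|_p^{n+1-i}\alpha_i^{\ord_pd_i}\cdot\Lambda(f)
\qquad(\nu\in N_B(\Q_p),\ d\text{ diagonal}).
\end{equation}
In particular $\Lambda\circ U_0=U_0(x)\Lambda$. We must compute $\Lambda$ on the
projection of $\Er_{k,t}(\chi)$.

\subsubsection*{The doubling integral}

Since $Q-Q_0$ lies in the image of the raising operators of $\mathfrak g$, it
contributes nothing against holomorphic cusp forms. So we may use the archimedean
section $Q\cdot f_\infty$. Let $f_s$ be the resulting global section.

The element $g_0=\mat0{-1}10\nn(Y_0)$ represents the open orbit of $G\times G$, and
its stabilizer is $\{\iota(g,g^\natural)\}$. Put $\omega(g)=f_s(g_0\,\iota(g,1))$.
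By the basic identity of the doubling method \cite{PSR}, for large
$\mathrm{Re}(s)$ the projection onto $\Sr$ of the Eisenstein series at
$\iota(\cdot,g')$ is
$$
\sum_ff\cdot\int_{G(\A)}\omega(g)\,\overline{f(g'^\natural g)}\,dg,
$$
where $f$ runs over an orthonormal basis of $\Sr$. For a section $f^\alpha$, a
multiplication of matrices gives
\begin{equation}\label{om}
\omega_\ell\big(\bar\nn(Y')\mm(w^{-1})\nn(Y)\big)
=\xi_\ell(\det w)|\det w|_\ell^{s+n}\,\alpha\mat{Y}{w}{{}^tw}{-Y'},
\end{equation}
and $\omega_\ell$ vanishes outside this cell.

At $\ell\mid N$, $\omega_\ell$ is thus the indicator function of the principal
congruence subgroup. The primes $\ell\nmid Np$, together with the normalizing
factor, give $L^{Np}(s,x,\phi\chi)$ \cite{PSR}. At $\infty$ the integral acts by a
scalar, because the lowest $K$-type has multiplicity one. We define $Z_\infty(k,t)$
as the value of this scalar at $s=n+1-k$, divided by $\Gamma(n,k)$ and multiplied
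by the volume constants at $Np$. These constants depend only on $n,N,p$, and we
omit them below.

It remains to compute
$$
\sum_f\Lambda(T_pf)\,f^\natural(g'),\qquad
T_p=\int_{G(\Q_p)}\omega_p(g)R(g^{-1})\,dg .
$$

\subsubsection*{The integral at $p$}

As in \cite{Liu20} and \cite{EHLS}, we use the local functional equation of
Godement and Jacquet. It requires no condition on the slope. We have, up to a
volume constant,
$$
\alpha\mat{Y}{w}{{}^tw}{-Y'}
=\mathbf 1_{p^{-1}\Sym_n(\Z_p)}(Y)\,\Psi(w)\,\mathbf 1_{\Sym_n(\Z_p)}(Y'),\quad
\Psi(w)=\int_{\mathcal C}\chi^{-1}(\det r)\,\mathbf e_p(\tr\,{}^trw)\,dr.
$$
In the coordinates \eqref{om} the Haar measure is
$|\det w|^{-n-1}dY'\,d^\times w\,dY$. Let $f'$ be the average of $f$ over
$\bar\nn(\Sym_n(\Z_p))$, and put $W(w)=\Lambda(R(\mm(w))f')$. By \eqref{Lam},
$$
\Lambda(T_pf)=\int_{\GL_n(\Q_p)}\Psi(w)\,\xi_p(\det w)|\det w|^{s-1}W(w)\,d^\times w .
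$$

Let $\mu_i$ be the unramified character with $\mu_i(p)=\alpha_i$. By \eqref{Lam}
again, $|\det|^{-(n+1)/2}W$ lies in the normalized principal series
$\mathrm{Ind}(\mu_1,\dots,\mu_n)$. The function $\Psi\cdot\xi_p(\det)$ is left
invariant under a compact open subgroup, so we may replace $W$ by a matrix
coefficient. The integral is then a Godement--Jacquet integral at $s$.

The Fourier transform of $\Psi$ for the character $\mathbf e_p(-\,\cdot\,)$ is
$\chi^{-1}(\det)\mathbf 1_{\mathcal C}$. The functional equation for induced
representations \cite[\S3]{GJ} gives
$$
\Lambda(T_pf)=\prod_{i=1}^n\gamma\big(s,\mu_i\xi_p,\mathbf e_p(-\,\cdot\,)\big)^{-1}
\int_{\mathcal C}W(w^{-1})\,d^\times w .
$$
By Tate's formulas the product is the factor $E_p(s,x,\chi)$ of \eqref{Ep}.

The set $\mathcal C^{-1}$ is the product of the upper triangular and the lower
unipotent subgroups of $\GL_n(\Z_p)$, and $W$ is left invariant under the first.
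So the last integral is a volume times $\Lambda(\Av_{\bar I}f)$. The operator
$\Av_{\bar I}$ is the orthogonal projection onto $\Sr^{\bar I}$. On $\Sr^{\bar I}$ we
have $\Av_I=\Av_{N_B(\Z_p)}$, and hence $\Lambda=\Lambda\circ\Av_I$. Therefore
$$
\sum_f\Lambda(T_pf)\,f^\natural
=E_p(s,x,\chi)\sum_{f\in\Sr^{\bar I}}\Lambda(\Av_If)\,f^\natural ,
$$
where the second sum is over an orthonormal basis of $\Sr^{\bar I}$. Its
coefficient at $(S,1)$ is $\Lambda(\Theta_S(x))$. We continue analytically to
$s=n+1-k$. Since $\Lambda$ was arbitrary, Theorem~D follows.\qed

\section{The criterion: proof of Theorem C}\label{criterion}

The first lemma compares the $q$-expansion norm of a classical form with its
overconvergent norm.

\begin{lemm}\label{norm}
There is a constant $C_2\ge0$ with the following property. Every $p$-cuspidal form
$F$ of level $I$ and weight $t$, with $t_n\ge1$, is the specialization of an element
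of $M$ of norm at most $p^{C_2|t|}\|F\|$.
\end{lemm}

\begin{proof}
Let $K=\Q_p(\mu_N)$. The forms of weight $t$ have a $K$-rational basis which is
orthonormal for $\|\cdot\|$. So in comparing norms we may assume that $F$ is
defined over $K$.

Let $\mathfrak Y_0$ be the flag bundle over a smooth projective toroidal
compactification of level $N$ over $\mathcal O_K$. Its special fibre is irreducible
\cite{FC}. Let $\mathfrak Y$ be its normalization in the covering of level $I$. Then
$F$ is a section, on the generic fibre, of $\bigotimes\mathcal L_i^{t_i}$, where the
$\mathcal L_i$ are fixed line bundles on $\mathfrak Y$.

The components of the special fibre of $\mathfrak Y$ define valuations
$v_1,\dots,v_s$ on the sections of any line bundle, with $v_j(p)=1$. The norm
$\|\cdot\|$ is multiplicative. On forms of level prime to $p$ it is given by the
special fibre of $\mathfrak Y_0$, by the $q$-expansion principle. Hence
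$-\log_p\|\cdot\|$ is one of the $v_j$, say $v_1$. We claim that
\begin{equation}\label{izumi}
v_1(F)\le\min_jv_j(F)+O(|t|).
\end{equation}

Choose an ample $\mathcal H$ such that each $\mathcal H\otimes\mathcal L_i^{-1}$ has
a non-zero section. Multiplying $F$ by powers of these sections changes each $v_j$
by $O(|t|)$. So we may assume that $F$ is a section of $\mathcal H^m$, with
$m=|t|$. After scaling we may also assume $0\le\min_jv_j(F)<1$.

Then $F$ lies in the normal excellent domain
$\bigoplus_mH^0(\mathfrak Y,\mathcal H^m)$. Giving a section of $\mathcal H^m$ the
value $v_j+m$ defines a divisorial valuation of this ring, centred at its
homogeneous maximal ideal. The local ring there is normal and excellent, hence
analytically irreducible. By the theorem of Izumi and Rees (see \cite{HS}), any two
divisorial valuations centred at the maximal ideal of such a ring are linearly
comparable. Thus $v_1(F)+m\ll\min_jv_j(F)+m\le1+m$, which proves \eqref{izumi}.

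The torus coordinates on the quasi-compact space $\mathcal T$ are bounded above and
below. So \eqref{izumi} shows that the supremum norm of $F$ in $M_t$ is at most
$p^{O(|t|)}\|F\|$.

It remains to bound the quotient norm of $M/\mathfrak m_\tau M$ by the supremum norm
of $M_\tau$, uniformly for $\tau$ in the compact set $\Wr(\Q_p)$. Fix $\tau_0$ in
this set. By (M2) and the open mapping theorem, there is a constant $C_0$ such that
every $m\in M$ can be written as
$$
m=m_0+\sum_i(w_i-w_i(\tau_0))m_i,\qquad|m_0|\le C_0|m(\tau_0)|,\quad|m_i|\le C_0|m|.
$$
Let $\tau$ be at distance $\eta$ from $\tau_0$. Then
$|m(\tau)-m(\tau_0)|\le p^{1/2}\eta|m|$. So the class of $m$ modulo
$\mathfrak m_\tau$ has quotient norm at most
$C_0\max(|m(\tau)|,\,p^{1/2}\eta|m|)$. Take $m$ of nearly minimal norm in its class.
For small $\eta$, the quotient norm is then at most $C_0|m(\tau)|$. We conclude by
compactness.
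\end{proof}

The second lemma is a Schwarz lemma.

\begin{lemm}\label{schwarz}
For $g\in\mathcal O(\Wr')$ and every integer $L\ge1$,
$$
|g|_{\Wr^\circ}\le\max\Big(p^{-L/2}|g|_{\Wr'},\ p^{2nL}\max_t|g(t)|\Big),
$$
where $t$ runs over the dominant weights with $k_0\le t_n$ and $t_1\le k_0+npL$.
\end{lemm}

\begin{proof}
Fix a component of $\Wr'$, that is, a class of each $t_i$ modulo $p-1$. Let
$t_{i,0}<t_{i,1}<\cdots$ be the integers $\ge k_0+(n-i)pL$ in the $i$-th class. The
grid of weights $(t_{1,l_1},\dots,t_{n,l_n})$ with all $l_i<L$ lies in the stated
range.

Put $w_{i,l}=(1+p)^{t_{i,l}}-1$. For $j\in\N^n$ put
$N_j=\prod_i\prod_{l<j_i}(w_i-w_{i,l})$. Since $|w_{i,l}|\le p^{-1}$, the $N_j$ form
an orthogonal basis on our component, with $|N_j|_{\Wr'}=p^{-|j|/2}$ and
$|N_j|_{\Wr^\circ}\le p^{-|j|}$.

Write $g=\sum g_jN_j$. The terms with some $j_i\ge L$ are at most
$p^{-L/2}|g|_{\Wr'}$ on $\Wr^\circ$. The other $g_j$ are divided differences of the
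values of $g$ on the grid. As $\ord_p(w_{i,l}-w_{i,l'})=1+\ord_p(l-l')$, their
denominators have valuation at most $\sum_i(j_i+\ord_pj_i!)\le2nL$.
\end{proof}

\subsubsection*{Proof of Theorem C}

Uniqueness follows from the density of the weights. All implied constants below
depend only on the data listed in the theorem. With $P$ as in \eqref{fred}, define
formal $q$-expansions $G^J_m$ over $\mathcal O(\Wr')$ by
$$
G^J(T)=\sum_{m\ge0}G^J_mT^m=P(T)\sum_{m\ge0}(U^mF^J)\,T^m,\qquad
G^J_m=\sum_{i\le m}c_iU^{m-i}F^J .
$$
A priori this series converges only for $|T|<1$. We first show that it converges
for $|T|<p^{bJ}$.

\medskip\noindent
\emph{Step 1: a large auxiliary index $J'$.} The series $P(T)$ and the Fredholm
resolvent $P(T)(1-TU)^{-1}$ on $M$ are entire (\cite{Se}, \cite{Col}). So for each
$J'$ we have $|c_i|_{\Wr'}\ll p^{-bJ'i}$, and the operator
$\sum_{i\le m}c_iU^{m-i}$ has norm $\ll p^{-bJ'm}$ on $M$. In particular
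$|G^{J'}_m|_{\Wr'}\ll1$, by \eqref{B3}.

Let $t$ be dominant with $t_n\ge k_0$. Write $F^{J'}(t)$ as
$\Delta_{J'}(t)q(F_t)$ plus a remainder. To the first term we apply \eqref{B1},
Lemma~\ref{norm} and the bound for the resolvent. To the remainder we apply
\eqref{B2}. We obtain
$$
|G^{J'}_m(t)|\ll p^{(C_1+C_2)|t|-bJ'm}.
$$
Now apply Lemma~\ref{schwarz} to each Fourier coefficient. It gives, for all $L$,
$$
|G^{J'}_m|_{\Wr^\circ}\ll\max\big(p^{-L/2},\,p^{C_3L-bJ'm}\big),\qquad
C_3=2n+n^2p\,(C_1+C_2).
$$
The implied constant depends on $J'$, but \emph{$C_3$ does not}. Fix
$J'\ge(2C_3+2)J$ and take $L=[bJ'm/(C_3+1)]+1$. Then
$$
|G^{J'}_m|_{\Wr^\circ}\ll p^{-bJm}.
$$

\noindent
\emph{Step 2: return to $J$.} We have
$$
\Delta_{J'}G^J_m=\Delta_JG^{J'}_m
-\sum_{i\le m}c_iU^{m-i}(\Delta_JF^{J'}-\Delta_{J'}F^J).
$$
By Step 1 and \eqref{B3}, the right side is $\ll p^{-bJm}$ on $\Ur$. The norm on the
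polydisc $\Ur$ is multiplicative, and $\Delta_{J'}$ is not identically zero. Hence
\begin{equation}\label{decay}
|G^J_m|_\Ur\ll p^{-bJm}.
\end{equation}

\noindent
\emph{Step 3: the projection of the $q$-expansion.} The roots of $P_1$ satisfy
$|T|\le p^\sigma$. So $T^m$ has norm $\ll p^{\sigma m}$ in the finite algebra
$A[T]/(P_1)$, in which $P_2$ is invertible. Since $\sigma<bJ$, every series
$\mathcal G$ over $A$ with coefficients $\ll p^{-bJm}$ has an image in this algebra.
Let $\res(\mathcal G)$ be the constant term of the polynomial of degree
$<\deg P_1$ which represents $\mathcal G/P_2$. The map $\res$ commutes with
specialization of the weight. By \eqref{decay}, $\res(G^J)$ is a formal
$q$-expansion over $A$ of norm $\ll1$.

Let $t\in\Ur$ be dominant with $t_n\ge k_0$, and split $F^J(t)$ as in Step~1. By
\eqref{B2}, the remainder contributes $P$ times a series with coefficients
$O(p^{-bJm})$. This is killed by $\res$. For the main term, Riesz theory in $M_t$
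gives
$$
P(T)(1-TU)^{-1}F_t=P_2(T)\,\mathcal Y(T)+P_1(T)\cdot(\text{an entire series}).
$$
Here $\mathcal Y(T)=P_1(T)(1-TU)^{-1}\pi^\sigma F_t$ is a polynomial of degree
$<\deg P_1$, and $\mathcal Y(0)=\pi^\sigma F_t$. Therefore
\begin{equation}\label{spec}
\res(G^J)(t)=\Delta_J(t)\,q(\pi^\sigma F_t).
\end{equation}

\noindent
\emph{Step 4: from the $q$-expansion to a family.} As in \cite{Pa06}, we recover an
element of a module of finite rank from finitely many Fourier coefficients. By
(M3), the map $q$ is injective on every fibre of $M^\sigma$. The ring $A$ is
noetherian, so some finite set of $d$ coefficients gives a map
$q_0:M^\sigma\to A^d$ which is injective on every fibre. Since $M^\sigma$ is
projective, $q_0$ has an $A$-linear left inverse.

Let $\Phi$ be the image of the corresponding $d$ coefficients of $\res(G^J)$ under
this left inverse. Then $|\Phi|\ll1$, and \eqref{spec} gives
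$\Phi(t)=\Delta_J(t)\pi^\sigma F_t$.\qed

\end{document}
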